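\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rS}{\mathbb{S}}
\newcommand{\rA}{\mathbb{A}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\barx}{\bar{X}}

\title{A Short Proof of the Fluid Limit for an Overloaded X Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the many-server fluid limit of Perry and Whitt for the overloaded X model under the fixed-queue-ratio-with-thresholds control. The control always displaces the state in the same direction, and it does so monotonically. This leads to a deterministic Gronwall estimate, from which existence, uniqueness and convergence all follow. The averaging principle is then a consequence of flow balance. The proof needs no random measures, matrix-geometric analysis or extreme-value theory. It allows irrational queue ratios and gives a rate of convergence. It also shows that one assertion in the original statement needs correction: under the original assumptions the helping pool can develop idleness, and then the limiting differential equation has no solution in its state space. We prove the stated limit whenever that solution exists, determine the parameters for which it always exists, and identify the limit in all remaining cases.
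\end{abstract}

\noindent\emph{Key words:} many-server queues; fluid limit; averaging principle; sliding mode; overload control.

\noindent\emph{MSC:} 60F17, 60K25; 34A36, 90B22.

\section{Introduction.}

In this paper we give a short proof of the \emph{functional weak law of large numbers} (FWLLN) of Perry and Whitt \cite[Theorem 4.1]{PW13} for the overloaded X model. The model has two large service pools, each with its own customer class, and either pool can help the other. Under the \emph{fixed-queue-ratio-with-thresholds} (FQR-T) control, help is given according to the sign of a difference between the two queues. In a large system that sign can change very rapidly, so one cannot simply pass to the limit in the drift.

\subsection{The Original Proof.}

The control was proposed in \cite{PW09}. An \emph{ordinary differential equation} (ODE) for the fluid dynamics was suggested in \cite{PW11a} and studied in \cite{PW11b}. Its right side involves the steady state of a \emph{fast-time-scale process} (FTSP), which describes the queue difference with the fluid state held fixed.

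The proof of convergence in \cite{PW13} has four parts. Existence and uniqueness for the ODE are taken from \cite{PW11b}, where matrix-geometric methods are used. The dimension is reduced from six to three by couplings and an extreme-value theorem for quasi-birth-and-death processes. The scaled processes are shown to be tight. Finally, their limit points are characterized by the random-measure method of \cite{HK94,K92}, or in a special case by a second argument based on stochastic bounds.

\subsection{Overview.}

Let $Q_i$ be the length of queue $i$, and let $Z_{1,2}$ be the number of class-$1$ customers in pool $2$. When a server in pool $2$ takes a class-$1$ customer in place of a class-$2$ customer, the vector $(Q_1,Q_2,Z_{1,2})$ is displaced by $(-1,1,1)$. Hence the control has no direct effect on $Q_1+Z_{1,2}$ or $Q_2-Z_{1,2}$. Now suppose that two copies of the system nearly agree in these two quantities. The copy with the larger $Z_{1,2}$ has the shorter first queue and the longer second queue, so its control sends help only when the control of the other copy does.

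These two facts give a Gronwall estimate for any two approximate solutions of the fluid equation, however fast they switch (Lemma \ref{lmStab}). Sample paths are approximate solutions, so this one estimate gives existence, uniqueness and convergence. Two short arguments remain. The first shows that pool $1$ does not start to help class $2$ (Lemma \ref{lmOneWay}). The second computes the required steady-state probability of the FTSP by balancing drifts (Lemma \ref{lmPi}). No result from \cite{PW11b} or \cite{PW13} is used.

The original statement includes the assertion that the ODE has a solution for all time with nonnegative queues and full pools. This is not always true under its assumptions; see Example \ref{exIdle}. We therefore allow for idleness from the start. Theorem \ref{thLimit} gives the fluid limit in every case. Theorem \ref{thODE} shows that it is the limit stated in \cite{PW13} whenever the ODE has a solution in its state space. Proposition \ref{prStay} determines the parameters for which this is so from every admissible initial state.

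\subsection{Literature.}

We know of no earlier proof of the FWLLN other than those in \cite{PW13}. Our references to that paper follow its arXiv version.

Combining a martingale bound with Gronwall's inequality is the classical method of Kurtz \cite{K70}; see \cite{DN08}, and \cite{PTW07} for many-server queues. Replacing a discontinuous drift by a convex combination of its two values is due to Filippov \cite{F88}. The formula in Lemma \ref{lmPi} is the usual weight in that combination, and we claim no novelty for it. Perry and Whitt \cite{PW14} themselves describe their fluid limit as a sliding motion and mention Filippov's theory as an alternative to averaging. Ballif and Fricker \cite{BF26} use that theory for another system with shared servers. Differentiating a maximum of absolutely continuous functions is a familiar device for fluid models, as in \cite{DW96}.

The closest general result is that of Gast and Gaujal \cite{GG12}. They show that Markov chains with discontinuous drift approach the solution set of a differential inclusion, and they bound the error under a one-sided Lipschitz condition. See also \cite{ABR08}. Our plan of comparing approximate solutions is in the same spirit. Such results do not by themselves give the FWLLN here. Uniqueness must still be proved, including where both queues vanish, and the control depends on whether an unscaled coordinate is exactly zero. Lemmas \ref{lmStab} and \ref{lmOneWay} settle these two points, and once they are available no general theory is needed.

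\section{Preliminaries.}

\subsection{The Model and the FQR-T Control.}

In system $n$, class-$i$ customers arrive in a Poisson stream of rate $\lm^n_i$, and each abandons at rate $\theta_i>0$ while waiting. Pool $j$ has $m^n_j$ servers, who serve class $i$ at rate $\mu_{i,j}>0$. Service and patience times are exponential, and all primitives are independent of one another and of the initial state. Let $Q^n_i$ be the length of queue $i$, and let $Z^n_{i,j}$ be the number of class-$i$ customers in pool $j$. Let $A^n_i$, $S^n_{i,j}$ and $U^n_i$ count arrivals, service completions and abandonments. We write
\[
X^n_6\equiv(Q^n_1,Q^n_2,Z^n_{1,1},Z^n_{1,2},Z^n_{2,1},Z^n_{2,2}),\qquad
Y^n_8\equiv(A^n_i,S^n_{i,j},U^n_i:\ i,j=1,2).
\]

The control has ratios $r\equiv r_{1,2}\ge r_{2,1}>0$ and positive thresholds $k^n_{1,2}$ and $k^n_{2,1}$. It is driven by
\[
D^n_{1,2}\equiv Q^n_1-k^n_{1,2}-rQ^n_2,\qquad D^n_{2,1}\equiv r_{2,1}Q^n_2-k^n_{2,1}-Q^n_1 .
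\]
A class-$i$ arrival enters pool $i$ if a server there is idle, and otherwise joins queue $i$. On completing a service, a server in pool $j$ takes a customer from the other queue $i\ne j$ if $D^n_{i,j}>0$ and $Z^n_{j,i}=0$. Otherwise the server takes a customer from queue $j$, or becomes idle if there is none. Thus, as in \cite[\S5.1]{PW13}, customers cross over only at service completions. We also put
\[
\chi^n(t)\equiv 1_{\{D^n_{1,2}(t)>0\}},\qquad \Theta^n(t)\equiv\int_0^t\chi^n(s)\,ds .
\]

\subsection{Many-Server Heavy-Traffic Scaling.}

A bar denotes division by $n$.

\begin{assumption}[scaling]\label{asScale}
As $n\to\infty$, $\bar\lm^n_i\to\lm_i\in(0,\infty)$, $\bar m^n_i\to m_i\in(0,\infty)$, $k^n_{i,j}/n\to0$ and $k^n_{i,j}/\sqrt n\to\infty$.
\end{assumption}

\subsection{Conventions About Notation.}

We use the maximum norm $|\cdot|$, and $\|g\|_T\equiv\sup_{t\le T}|g(t)|$. The unit vectors of $\RR^3$ are $e_1,e_2,e_3$. We write $a^+\equiv a\vee0$, $a^-\equiv(-a)\vee0$ and $\mu^*\equiv\mu_{1,2}\vee\mu_{2,2}$. The statement $R_n=O_P(\eta_n)$ means that $R_n/\eta_n$ is tight.

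The derivative of an absolutely continuous function $g$ vanishes almost everywhere (a.e.) on any level set of $g$. We use two consequences without further comment. If $g(0)\ge c$ and $\dot g\ge0$ a.e.\ on $\{g<c\}$, then $g\ge c$. The derivative of a finite maximum of absolutely continuous functions is a.e.\ the derivative of any one that attains the maximum.

\section{Representation of the Fluid Limit.}

\subsection{Dimension Reduction.}

Let $I^n_j$ be the number of idle servers in pool $j$. We record idleness as a negative queue by setting
\[
X^n\equiv(Q^n_1-I^n_1,\ Q^n_2-I^n_2,\ Z^n_{1,2}).
\]
The control preserves the relations $Q^n_iI^n_i=0$. Hence, as long as $Z^n_{2,1}=0$,
\begin{equation}\label{six}
X^n_6=\big((X^n_1)^+,\ (X^n_2)^+,\ m^n_1-(X^n_1)^-,\ X^n_3,\ 0,\ m^n_2-X^n_3-(X^n_2)^-\big).
\end{equation}
For $x=(x_1,x_2,x_3)\in\RR^3$ and $p\in[0,1]$, define
\begin{align*}
\sigma(x)&\equiv\big[\mu_{1,2}x_3+\mu_{2,2}(m_2-x_3-x_2^-)\big]^+,\\
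b(x)&\equiv\big(\lm_1-\mu_{1,1}(m_1-x_1^-)-\theta_1x_1^+,\ \ \lm_2-\sigma(x)-\theta_2x_2^+,\ \ -\mu_{1,2}x_3\big),\\
f(x,p)&\equiv b(x)+p\,\sigma(x)\,v,\qquad v\equiv(-1,1,1).
\end{align*}
Here $\sigma$ is the total service rate of pool $2$, and $f$ is the drift when a fraction $p$ of its completions is given to class $1$. The outer positive part in $\sigma$ has no effect on feasible states. Let $L$ be a Lipschitz constant for $f(\cdot,p)$ on $\RR^3$, valid for all $p\in[0,1]$. Finally, put
\[
\ell(x)\equiv x_1-rx_2,\qquad h(x)\equiv x_1-rx_2^+=x_1\wedge\ell(x).
\]
Since $k^n_{1,2}>0$, we have $\chi^n=1$ exactly when $h(X^n)>k^n_{1,2}$.

\subsection{The FTSP and the ODE.}

The state space in \cite{PW13} is $\rS\equiv[0,\infty)^2\times[0,m_2]$. Let $\rS^+$, $\rS^b$ and $\rS^-$ be its subsets on which $\ell$ is positive, zero and negative. For $\gamma\in\rS^b$, the FTSP $D(\gamma,\cdot)$ is the Markov jump process on $\RR$ with the following rates, where $\chi$ is the indicator that its current value is positive:
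\[
\begin{array}{c|cccc}
\text{jump}&+1&-1&+r&-r\\ \hline
\text{rate}&\lm_1&\mu_{1,1}m_1+\theta_1\gamma_1+\chi\sigma(\gamma)&\theta_2\gamma_2+(1-\chi)\sigma(\gamma)&\lm_2
\end{array}
\]
Its drifts on $(-\infty,0]$ and $(0,\infty)$ are
\begin{equation}\label{drifts}
\delta_-(\gamma)\equiv\ell(f(\gamma,0)),\qquad
\delta_+(\gamma)\equiv\ell(f(\gamma,1))=\delta_-(\gamma)-(1+r)\sigma(\gamma)<\delta_-(\gamma).
\end{equation}
The function $\pi_{1,2}$ equals $1$ on $\rS^+$ and $0$ on $\rS^-$. On $\rS^b$ it is the limit of $P(D(\gamma,s)>0)$ as $s\to\infty$. We take this limit in the Ces\`aro sense, which gives the same value whenever the ordinary limit exists. The ODE of \cite{PW11b,PW13}, in integral form, is
\begin{equation}\label{ode}
x(t)=\xi+\int_0^tf\big(x(s),\pi_{1,2}(x(s))\big)\,ds,\qquad x(t)\in\rS .
\end{equation}

\subsection{The Switching Equation.}

We will work with an equation that makes no reference to the FTSP or to $\rS$.

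\begin{definition}[approximate solutions]\label{defSol}
Let $\ep\ge0$. A pair of bounded measurable functions $x:[0,T]\to\RR^3$ and $p:[0,T]\to[0,1]$ is an \emph{$\ep$-solution} if, for all $t\le T$,
\begin{gather}
\Big|x(t)-\xi-\int_0^tf(x(s),p(s))\,ds\Big|\le\ep,\label{sol1}\\
p(t)=1\ \text{ if } h(x(t))>\ep,\qquad p(t)=0\ \text{ if } h(x(t))<-\ep.\label{sol2}
\end{gather}
A $0$-solution is called a solution of the \emph{switching equation}.
\end{definition}

\subsection{Two Main Assumptions.}

\begin{assumption}[overload]\label{asOver}
$\lm_1>\mu_{1,1}m_1$.
\end{assumption}

\begin{assumption}[initial conditions]\label{asInit}
At time $0$ both pools are full and $Z^n_{2,1}(0)=0$. Moreover, $\barx^n(0)\Rightarrow\xi$ for a deterministic $\xi$, and one of the following holds:
\begin{itemize}
\item[(a)] $\xi\in\rS^+$;
\item[(b)] $\xi\in\rS^b$, $\delta_-(\xi)>0$ and $P(\ell(X^n(0))\ge0)\to1$.
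\end{itemize}
\end{assumption}

Assumptions \ref{asScale}--\ref{asInit} are in force throughout, and they follow from those of \cite{PW13}. The overload assumption there is
\begin{equation}\label{PWover}
(\lm_1-\mu_{1,1}m_1)^+>\mu_{1,2}\Big(m_2-\frac{\lm_2}{\mu_{2,2}}\Big)^+,\qquad
\frac{(\lm_1-\mu_{1,1}m_1)^+}{\theta_1}>r\,\frac{(\lm_2-\mu_{2,2}m_2)^+}{\theta_2},
\end{equation}
which implies Assumption \ref{asOver}. The initial queues there are positive, so the pools are full. The initial fluid state there lies in $\rS^+$ or in a set $\rA\cup\rA^+$, which by \eqref{drifts} is $\{\gamma\in\rS^b:\delta_-(\gamma)>0\}$. In the second case $D^n_{1,2}(0)$ is assumed to converge in distribution, so $\ell(X^n(0))=D^n_{1,2}(0)+k^n_{1,2}\to\infty$ in probability. We do not need the further assumption in \cite{PW13} that the ratios are rational.

\section{Main Results.}

\subsection{The Fluid Limit.}

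The error will be measured by
\[
\eta_n\equiv n^{-1/2}+k^n_{1,2}/n+|\barx^n(0)-\xi|+\sum_{i=1}^2\big(|\bar\lm^n_i-\lm_i|+|\bar m^n_i-m_i|\big),
\]
which tends to $0$ in probability.

\begin{theorem}[FWLLN]\label{thLimit}
The switching equation has a solution $(x,p)$ on $[0,\infty)$, unique up to changing $p$ on a null set. Define
\begin{gather*}
x_6\equiv(q_1,q_2,z_{1,1},z_{1,2},z_{2,1},z_{2,2})\equiv(x_1,\ x_2^+,\ m_1,\ x_3,\ 0,\ m_2-x_3-x_2^-),\\
y_8(t)\equiv\Big(\lm_it,\ \ \mu_{i,j}\int_0^tz_{i,j}\,ds,\ \ \theta_i\int_0^tq_i\,ds:\ i,j=1,2\Big),\qquad
\vartheta(t)\equiv\int_0^tp\,ds .
\end{gather*}
Then, for each $T<\infty$,
\[
\big\|(\barx^n_6,\bar Y^n_8,\Theta^n)-(x_6,y_8,\vartheta)\big\|_T=O_P(\eta_n).
\]
In particular, $(\barx^n_6,\bar Y^n_8,\Theta^n)\Rightarrow(x_6,y_8,\vartheta)$ in the Skorohod space $\mathcal D([0,\infty),\RR^{15})$.
\end{theorem}

\begin{theorem}[averaging principle]\label{thODE}
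Let $J$ be $[0,T]$ or $[0,\infty)$, and let $(x,p)$ be as in Theorem \ref{thLimit}. The ODE \eqref{ode} has a solution on $J$ if and only if $x_2\ge0$ on $J$. In that case its only solution is $x=(q_1,q_2,z_{1,2})$, and on $J$
\[
z_{1,1}=m_1,\qquad z_{2,1}=0,\qquad z_{2,2}=m_2-z_{1,2},\qquad \vartheta(t)=\int_0^t\pi_{1,2}(x(s))\,ds .
\]
\end{theorem}

Together, the two theorems give the whole conclusion of \cite[Theorem 4.1]{PW13} whenever the solution of \eqref{ode} named there exists. This includes solutions that start at, or later touch, a state with empty queues.

\subsection{When the Pools Remain Full.}

\begin{prop}[global solvability of the ODE]\label{prStay}
The ODE \eqref{ode} has a solution on $[0,\infty)$ for every $\xi\in\rA\cup\rA^+\cup\rS^+$ if and only if
\begin{equation}\label{stay}
\lm_1+\lm_2\ge\mu_{1,1}m_1+\mu^*m_2 .
\end{equation}
\end{prop}

For instance, \eqref{stay} holds if $\lm_2\ge\mu_{2,2}m_2$ and $\mu_{1,2}\le\mu_{2,2}$. It does not follow from \eqref{PWover}. To see what can go wrong, note that any solution of \eqref{ode} satisfies
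\begin{equation}\label{total}
\dot q_1+\dot q_2=\lm_1+\lm_2-\mu_{1,1}m_1-\sigma(x)-\theta_1q_1-\theta_2q_2 .
\end{equation}
This is just conservation of customers when both pools are full.

\begin{example}[idleness under the original assumptions]\label{exIdle}
Take $m_i=\theta_i=\mu_{i,i}=r=1$, $\mu_{1,2}=1/2$, $\lm_1=4/3$, $\lm_2=1/2$ and $\xi=(1/100,1/100,0)$. The inequalities \eqref{PWover} read $1/3>1/4$ and $1/3>0$, and $\xi\in\rS^b$ with $\delta_-(\xi)=5/6$. So the assumptions of \cite{PW13} can be met. A solution of \eqref{ode} would have $\dot z_{1,2}\le\sigma(x)=1-z_{1,2}/2\le1$. Then \eqref{total} gives $\dot q_1+\dot q_2\le-1/6+t/2$, so that
\[
q_1(1/3)+q_2(1/3)\le\tfrac1{50}-\tfrac1{36}<0 .
\]
Hence there is no solution on $[0,1/3]$. By Theorems \ref{thLimit} and \ref{thODE}, a positive fraction of pool $2$ becomes idle in the limit.
\end{example}

Thus the global existence assertion in \cite[Theorems 5.1 and 5.2]{PW11b}, repeated in \cite[Theorem 4.1]{PW13}, needs an additional hypothesis. The argument for positive queues in \cite[Appendix B.2]{PW13} identifies $Q^n_1$ with $(Q^n_1+Z^n_{1,1}+Z^n_{1,2}-m^n_1)^+$, and these differ when pool $1$ is full and $Z^n_{1,2}>0$.

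\subsection{Overview of the Proofs.}

Let the \emph{N system} be the system in which pool $1$ is forbidden to serve class $2$, with everything else unchanged. In \S\ref{secN} we prove that its scaled state converges. In \S\ref{secSSC} we show that it agrees with the X system on $[0,T]$ with probability tending to $1$. The proofs are completed in \S\ref{secProofs}.

\section{Preliminary Results for the N System.}\label{secN}

In this section and the next, all processes belong to the N system, and $T<\infty$ is fixed.

\subsection{Representation of $X^n$.}

Let $f^n$ be $f$ with $\lm_i$ and $m_i$ replaced by $\bar\lm^n_i$ and $\bar m^n_i$.

\begin{lemma}[sample paths are approximate solutions]\label{lmRep}
We have
\begin{equation}\label{rep}
X^n(t)=X^n(0)+n\int_0^tf^n(\barx^n(s),\chi^n(s))\,ds+M^n(t),\qquad\|M^n\|_T=O_P(\sqrt n).
\end{equation}
Each component of $Y^n_8$ is within $O_P(\sqrt n)$ of its compensator, uniformly on $[0,T]$. The pair $(\barx^n,\chi^n)$ is an $\ep_n$-solution on $[0,T]$ for a random $\ep_n=O_P(\eta_n)$.
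\end{lemma}

\begin{proof}
By \eqref{six}, the transitions of $X^n$ are as follows, with $\chi^n$ evaluated just before the jump.
\[
\begin{array}{l|c|c}
\text{event}&\text{jump}&\text{rate}\\ \hline
\text{class-$i$ arrival}&e_i&\lm^n_i\\
\text{class-$i$ abandonment}&-e_i&\theta_i(X^n_i)^+\\
\text{completion in pool 1}&-e_1&\mu_{1,1}(m^n_1-(X^n_1)^-)\\
\text{class-1 completion in pool 2}&-e_2-e_3+\chi^nv&\mu_{1,2}X^n_3\\
\text{class-2 completion in pool 2}&-e_2+\chi^nv&\mu_{2,2}(m^n_2-X^n_3-(X^n_2)^-)
\end{array}
\]
Summing jumps times rates gives the drift in \eqref{rep}. Split the last two events according to the value of $\chi^n$. Then $M^n$ is a fixed linear combination of the compensated counting processes of the events.

Given $X^n(0)$, each compensated process is a martingale whose second moment at time $T$ is its expected compensator. This is at most $C(n+|X^n(0)|)$ for a constant $C$, because $Q^n_i(t)\le Q^n_i(0)+A^n_i(T)$ and all rates other than the abandonment rates are $O(n)$. Doob's $L^2$ inequality and the tightness of $\barx^n(0)$ give the two $O_P(\sqrt n)$ bounds. Finally, \eqref{sol1} and \eqref{sol2} hold with
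\[
\ep_n\equiv|\barx^n(0)-\xi|+T\sup|f^n-f|+\|M^n\|_T/n+k^n_{1,2}/n=O_P(\eta_n).\qedhere
\]
\end{proof}

\subsection{The Gronwall Estimate.}

\begin{lemma}[stability]\label{lmStab}
Any two $\ep$-solutions $(x,p)$ and $(\tilde x,\tilde p)$ on $[0,T]$ satisfy
\[
\|x-\tilde x\|_T\le20e^{8LT}\ep .
\]
\end{lemma}

\begin{proof}
A $0$-solution is an $\ep$-solution for all $\ep>0$, so we may assume that $\ep>0$. Put
\[
u(t)\equiv\int_0^t\big[f(x,p)-f(\tilde x,\tilde p)\big]\,ds,\qquad
V\equiv\max\big\{10\ep,\ 2|u_1+u_3|,\ 2|u_2-u_3|,\ |u_3|\big\}.
\]
Then $|u|\le3V/2$, and $|x-\tilde x-u|\le2\ep$ by \eqref{sol1}. Hence $|x-\tilde x|\le2V$, and a.e.
\[
\dot u=R+(p-\tilde p)\,\sigma(\tilde x)\,v,\qquad R\equiv f(x,p)-f(\tilde x,p),\qquad|R|\le2LV .
\]
The second term of $\dot u$ cancels from $\dot u_1+\dot u_3$ and from $\dot u_2-\dot u_3$. So the first three entries in the maximum have derivatives at most $8LV$.

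Consider a time at which $V=u_3$. Then $u_1\le-V/2\le-5\ep$ and $u_2\ge V/2\ge5\ep$. Therefore $x_1\le\tilde x_1-3\ep$ and $x_2\ge\tilde x_2$, which gives $h(x)\le h(\tilde x)-3\ep$. So either $h(x)<-\ep$ or $h(\tilde x)>\ep$. In both cases $p\le\tilde p$ by \eqref{sol2}, and hence $\dot u_3\le R_3\le2LV$. If $V=-u_3$, interchange the two solutions.

Thus $\dot V\le8LV$ a.e. Since $V(0)=10\ep$, Gronwall's inequality completes the proof.
\end{proof}

\subsection{Existence and Properties of the Limit.}

\begin{lemma}[the solution]\label{lmSol}
The switching equation has a solution $(x,p)$ on $[0,\infty)$, unique up to changing $p$ on a null set. It satisfies
\begin{equation}\label{props}
x_1\ge0,\qquad0\le x_3\le m_2-x_2^-,\qquad\inf_{t\ge0}\sigma(x(t))>0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lmRep}, we can choose $n_k\to\infty$ and sample paths $(x^k,p^k)$ of $(\barx^{n_k},\chi^{n_k})$ that are $(1/k)$-solutions on $[0,T]$. By Lemma \ref{lmStab}, $x^k$ converges uniformly to some $x$. Along a subsequence, $p^k$ converges weakly in $L^2[0,T]$ to some $p$ with values in $[0,1]$. Since $f$ is Lipschitz in $x$ and affine in $p$, \eqref{sol1} holds with $\ep=0$. If $h(x(t))>0$, then $p^k(t)=1$ for all large $k$. Hence $p=1$ a.e.\ on $\{h(x)>0\}$, and likewise $p=0$ a.e.\ on $\{h(x)<0\}$. After a change on a null set, $(x,p)$ is a solution. Lemma \ref{lmStab} shows that $x$ is unique, so the solutions for different $T$ are consistent.

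The bounds on $x_3$ are inherited from the sample paths. Where $x_1<0$ we have $h(x)<0$, so $p=0$ and $\dot x_1\ge\lm_1-\mu_{1,1}m_1>0$. Hence $x_1\ge0$.

Let $\beta\equiv m_2-x_2^-$ be the amount of busy capacity in pool $2$. Then $(\mu_{1,2}\wedge\mu_{2,2})\beta\le\sigma(x)\le\mu^*\beta$. Where $\beta<\beta_0\equiv m_2\wedge(\lm_2/\mu^*)$, we have $x_2<0$ and $\dot\beta=\dot x_2\ge\lm_2-\mu^*\beta>0$. As $\beta(0)=m_2$, it follows that $\beta\ge\beta_0$, which bounds $\sigma(x)$ from below. Finally, $p$ is determined a.e.\ by
\begin{equation}\label{third}
p\,\sigma(x)=\dot x_3+\mu_{1,2}x_3 .
\end{equation}
\end{proof}

Applying Lemma \ref{lmStab} to $(\barx^n,\chi^n)$ and $(x,p)$, we obtain
\begin{equation}\label{conv}
\|\barx^n-x\|_T\le20e^{8LT}\ep_n=O_P(\eta_n).
\end{equation}

\section{Structural Simplification.}\label{secSSC}

In states with $Z^n_{2,1}=0$, the X and N systems have the same transition rates unless $Z^n_{1,2}=0$ and $D^n_{2,1}>0$. We can therefore construct them, along with their counting processes, so that they agree before the time
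\[
\zeta^n\equiv\inf\{t\ge0:Z^n_{1,2}(t)=0,\ D^n_{2,1}(t)>0\}.
\]

\begin{lemma}[no sharing in the opposite direction]\label{lmOneWay}
$P(\zeta^n\le T)\to0$.
\end{lemma}

\begin{proof}
\emph{Step One: $x_3(t)>0$ for all $t>0$.} By \eqref{third},
\[
e^{\mu_{1,2}t}x_3(t)=\xi_3+\int_0^te^{\mu_{1,2}s}p(s)\,\sigma(x(s))\,ds .
\]
Suppose that $x_3(t_0)=0$ for some $t_0>0$. Then $p=0$ a.e.\ on $[0,t_0]$, so $\dot x=b(x)$ there. In particular $\dot x_1=\lm_1-\mu_{1,1}m_1-\theta_1x_1$, which makes $x_1>0$ on $(0,t_0]$. Also $\ell(x(t))>0$ for all small $t>0$. This holds by continuity in case (a) of Assumption \ref{asInit}, and because $\ell(b(\xi))=\delta_-(\xi)>0$ in case (b). Thus $h(x)=x_1\wedge\ell(x)>0$ on an interval to the right of $0$. This forces $p=1$ there, a contradiction.

By \eqref{conv}, for any $\tau\in(0,T]$ we now have $Z^n_{1,2}>0$ throughout $[\tau,T]$ with probability tending to $1$.

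\emph{Step Two: an initial interval.} Let $W^n\equiv\ell(X^n)$. If $D^n_{2,1}>0$, then $X^n_2=Q^n_2>0$, and so $W^n\le Q^n_1-r_{2,1}Q^n_2<-k^n_{2,1}$. It remains to find $\tau\in(0,T]$ such that
\begin{equation}\label{goal}
P\Big(\inf_{t\le\tau}W^n(t)\ge-k^n_{2,1}\Big)\to1 .
\end{equation}
In case (a), choose $\tau$ so that $\ell(x)>0$ on $[0,\tau]$, and apply \eqref{conv}.

In case (b), choose $\tau$ so that $\ell(b(x))>0$ on $[0,\tau]$. With probability tending to $1$, we have $W^n(0)\ge0$ and $\ell(f^n(\barx^n,0))>0$ throughout $[0,\tau]$. On this event, suppose that $W^n(t)<0$ for some $t\le\tau$. Let $s\le t$ be the last time at which $W^n$ jumped from $[0,\infty)$ to $(-\infty,0)$. The jumps of $W^n$ have size $1$ or $r$, so $W^n(s)\ge-(1+r)$. On $[s,t]$ we have $h(X^n)\le W^n<0$, so $\chi^n=0$ and the drift of $W^n$ is positive. By \eqref{rep},
\[
W^n(t)\ge W^n(s)+\ell\big(M^n(t)-M^n(s)\big)\ge-(1+r)\big(1+2\|M^n\|_T\big).
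\]
This bound does not depend on $t$ and is $O_P(\sqrt n)$ in size. Since $k^n_{2,1}/\sqrt n\to\infty$, \eqref{goal} follows.
\end{proof}

\section{Completing the Proofs.}\label{secProofs}

\subsection{Proof of Theorem \ref{thLimit}.}

Lemma \ref{lmSol} gives existence and uniqueness. By Lemma \ref{lmOneWay}, it is enough to prove the error bound for the N system. For $\barx^n_6$ it follows from \eqref{conv}, \eqref{six} and $x_1\ge0$. It then follows for $\bar Y^n_8$ from Lemma \ref{lmRep}, because the scaled compensators are $\bar\lm^n_it$, $\mu_{i,j}\int_0^t\bar Z^n_{i,j}\,ds$ and $\theta_i\int_0^t\bar Q^n_i\,ds$.

To treat $\Theta^n$, put $G^n(t)\equiv\int_0^t\sigma(x)(\chi^n-p)\,ds$. Subtract the third coordinates of \eqref{sol1} for $(\barx^n,\chi^n)$ and for $(x,p)$. Since $\sigma$ is Lipschitz, \eqref{conv} then gives $\|G^n\|_T=O_P(\eta_n)$. The function $g\equiv1/\sigma(x)$ is Lipschitz on $[0,T]$ by \eqref{props}. Integrating by parts,
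\[
\Theta^n(t)-\vartheta(t)=\int_0^tg\,dG^n=g(t)G^n(t)-\int_0^tG^n\dot g\,ds,
\]
which is $O_P(\eta_n)$ uniformly on $[0,T]$. \qed

\subsection{Proof of Theorem \ref{thODE}.}

\begin{lemma}[steady state of the FTSP]\label{lmPi}
For $\gamma\in\rS^b$ and any initial value of the FTSP, the Ces\`aro limit defining $\pi_{1,2}(\gamma)$ exists, and
\[
\pi_{1,2}(\gamma)=\Big(\frac{\delta_-(\gamma)}{\delta_-(\gamma)-\delta_+(\gamma)}\Big)^+\wedge1 .
\]
\end{lemma}

\begin{proof}
We suppress $\gamma$. Let $\delta(y)\equiv\delta_+$ for $y>0$ and $\delta(y)\equiv\delta_-$ for $y\le0$. The jumps and rates of $D$ are bounded, so
\[
D(s)=D(0)+\int_0^s\delta(D(u))\,du+M(s),
\]
where $M$ is a martingale with $E[M(s)^2]\le Cs$ for a constant $C$. Recall that $\delta_+<\delta_-$. If $\delta_+>0$, then $D(s)\ge D(0)+\delta_+s+M(s)$, so $P(D(s)>0)\to1$. If $\delta_-<0$, the same argument gives $P(D(s)>0)\to0$.

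In the remaining case $y\delta(y)\le0$ for all $y$. The generator applied to $y^2$ is then at most $2y\delta(y)+C\le C$, so $E[D(s)^2]\le D(0)^2+Cs$. Hence $E[D(s)]/s\to0$. Now divide the identity
\[
E[D(s)]=D(0)+\delta_-s-(\delta_--\delta_+)\int_0^sP(D(u)>0)\,du
\]
by $s$ and let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thODE}]
Let $\tilde x$ solve \eqref{ode} on $J$. Since $h=\ell$ on $\rS$, the pair $(\tilde x,\pi_{1,2}(\tilde x))$ solves the switching equation. By Lemma \ref{lmStab}, $\tilde x=x$, and so $x_2\ge0$ on $J$.

Conversely, suppose that $x_2\ge0$ on $J$. Then $x$ stays in $\rS$ by \eqref{props}. When $x(t)\notin\rS^b$, we have $p(t)=\pi_{1,2}(x(t))$ by \eqref{sol2}. At almost every $t$ with $x(t)\in\rS^b$,
\[
0=\frac{d}{dt}\ell(x)=(1-p)\,\delta_-(x)+p\,\delta_+(x).
\]
So the ratio in Lemma \ref{lmPi} equals $p(t)\in[0,1]$, and again $p(t)=\pi_{1,2}(x(t))$. Thus $x$ solves \eqref{ode}, and the remaining formulas follow from the definitions in Theorem \ref{thLimit}.
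\end{proof}

\subsection{Proof of Proposition \ref{prStay}.}

Suppose that \eqref{stay} holds. Every $\xi\in\rA\cup\rA^+\cup\rS^+$ arises from initial states satisfying Assumption \ref{asInit}, so by Theorem \ref{thODE} it suffices to show that $x_2\ge0$. Consider the times at which $x_2<0$, so that $h(x)=x_1\ge0$. Where $x_1>0$, we have $p=1$ and $\dot x_2=\lm_2>0$. Where $x_1=0$, we have $\dot x_1=0$ a.e., and so
\[
\dot x_2=\dot x_1+\dot x_2=\lm_1+\lm_2-\mu_{1,1}m_1-\sigma(x)\ge0,
\]
because $\sigma(x)\le\mu^*m_2$. Hence $x_2\ge0$.

Suppose that \eqref{stay} fails. Take $\xi=(0,0,z)$, with $z\in\{0,m_2\}$ chosen so that $\sigma(\xi)=\mu^*m_2$. Then $\mu^*m_2-\lm_2>\lm_1-\mu_{1,1}m_1>0$, so
\[
\delta_-(\xi)=\lm_1-\mu_{1,1}m_1+r(\mu^*m_2-\lm_2)>0,
\]
and $\xi\in\rA\cup\rA^+$. For any solution of \eqref{ode}, the right side of \eqref{total} would be negative near time $0$. This is impossible, since $q_1+q_2$ starts at $0$ and is nonnegative. \qed

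\section{Conclusion and Further Research.}

The fluid limit of the X model is determined by a switching equation whose approximate solutions stay close together. Flow balance fixes the fraction of time during which sharing is active. The same balance fixes the steady-state probability for the FTSP, which is why the averaging principle holds. Since Lemma \ref{lmPi} gives that probability explicitly, the ODE can be solved without computing any stationary distribution.

The proof of Lemma \ref{lmStab} is unchanged if $h(x)$ is replaced by $x_1-\phi(x_2^+)$ for a nondecreasing function $\phi$. It may therefore be useful for the more general queue-ratio controls of \cite{PW09}. We have not treated the results of \cite{PW13} on stationary distributions or on the unscaled queue difference. The latter concern the full distribution of the FTSP, which flow balance alone does not determine.

\end{document}
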